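\documentclass[11pt]{report}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\SA}{\mathcal{A}}
\newcommand{\SC}{\mathcal{C}}
\newcommand{\SG}{\mathcal{G}}
\newcommand{\SH}{\mathcal{H}}
\newcommand{\SK}{\mathcal{K}}
\newcommand{\SL}{\mathcal{L}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SV}{\mathcal{V}}
\newcommand{\SW}{\mathcal{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\oJ}{\overline J}
\newcommand{\oW}{\overline W}
\newcommand{\tg}{\tilde g}
\newcommand{\wt}{\widetilde}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{thmI}{Theorem I}
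\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}

\title{Connectivity of Brill-Noether loci on curves with planar singularities, and its failure in general}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Brill-Noether loci of positive expected dimension are connected for every connected reduced curve with planar singularities and every polarization. G\'omez proved this for integral curves on a regular surface with globally generated anticanonical bundle. On such surfaces we also treat the nonreduced members of a linear system.

The proof is a vanishing theorem for the terms of the Lascoux complex over a family of compactified Jacobians. It does not use the connectivity theorem for smooth curves.

For arbitrary integral curves the statement is false. We give explicit Gorenstein counterexamples for every positive expected dimension, and a counterexample whose only singular point is a complete intersection of embedding dimension four.
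\end{abstract}

\tableofcontents

\chapter{Introduction}

We work over $\CC$. A curve is a projective scheme of pure dimension one without embedded points, and $p_a$ is its arithmetic genus. Given integers $d$ and $r\geq 0$, put
$$
\rho(r,d)=p_a-(r+1)(p_a-d+r).
$$
On a smooth curve, the line bundles of degree $d$ with at least $r+1$ independent sections form a subvariety $W^r_d$ of the Jacobian. It is nonempty if $\rho\geq0$, by Kempf and Kleiman--Laksov (see \cite{ACGH}), and connected if $\rho>0$, by Fulton and Lazarsfeld \cite{FL}.

On a singular curve $C$ one uses torsion-free sheaves of rank one, and obtains a locus $\oW^r_d(C)$ in the compactified Jacobian $\oJ^d(C)$. If $C$ is not integral, both spaces depend on a polarization (see chapter \ref{prelim}). G\'omez \cite[theorem I]{Go} showed that $\oW^r_d(C)$ is nonempty and connected for $\rho>0$, provided that $C$ is integral and lies on a smooth projective surface $S$ such that
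\begin{equation}\tag{$*$}
h^1(\SO_S)=0\quad\text{and}\quad -K_S\text{ is globally generated.}
\end{equation}
His proof of the irreducibility of moduli spaces of rank two sheaves on a $K3$ surface rests on this theorem. That irreducibility is known in every rank by other methods (see \cite{KLS}). Here we ask which hypotheses the connectivity theorem really needs. Our first result removes the surface and the irreducibility of the curve.

\begin{thmI}
Let $C$ be a connected reduced curve with planar singularities, with any polarization. Then $\oW^r_d(C)$ is nonempty if $\rho(r,d)\geq0$, and connected if $\rho(r,d)>0$.
\end{thmI}

In particular this holds for every connected reduced curve on every smooth surface.

A surface with $(*)$ is either a $K3$ surface or, by Castelnuovo's criterion, a rational surface with $-K_S$ nef. On these surfaces the curve may also have multiple components. The nonintegral members of a linear system are the ones that have to be discarded in \cite[section 4.3]{Go}.

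\begin{thmII}
Let $S$ be a projective $K3$ surface or a rational surface with $-K_S$ nef, with any polarization. Let $C$ be any member of a linear system on $S$ that contains an integral curve with $p_a\geq2$. Then $\oW^r_d(C)$ is nonempty if $\rho(r,d)\geq0$, and connected if $\rho(r,d)>0$.
\end{thmII}

One would like to have connectivity for all integral curves, with no condition on the singularities. We prove a weaker bound in that generality, and we disprove the full statement.

\begin{thmIII}
\begin{enumerate}
\item[(a)] Let $C$ be any integral curve, of geometric genus $\tg$. Then $\oW^r_d(C)$ is nonempty if $\rho(r,d)\geq p_a-\tg$, and connected if $\rho(r,d)>p_a-\tg$.
\item[(b)] For every integer $n\geq1$ there are an integral Gorenstein curve $C$ and a degree $d$ such that $\rho(1,d)=n$ and $\oW^1_d(C)$ is disconnected.
\item[(c)] There is an integral curve $C$, whose only singular point is a complete intersection of embedding dimension four, such that $\oW^r_d(C)$ is disconnected for some $r,d$ with $\rho(r,d)>0$.
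\end{enumerate}
\end{thmIII}

Thus ``planar'' cannot be weakened in theorem I to ``Gorenstein'', ``smoothable'' or ``local complete intersection''. We do not decide the case of embedding dimension three, nor that of nonreduced curves on other surfaces.

The proof in \cite{FL} depends on the ampleness of the dual of the Picard bundle, which already fails for a nodal curve. Mendes Lopes, Pardini and Pirola \cite[theorem 5.1]{MPP} carried that proof over to the cosets of a complete subgroup of the generalized Jacobian. Bhosle and Parameswaran \cite{BP} studied Picard bundles and Brill-Noether loci of integral nodal curves, and we claim no novelty for those curves.

Like G\'omez, we put $C$ in a family, but we do not deform individual sheaves. We compute the global sections of a complex supported on the relative Brill-Noether locus. Determinantal resolutions were used on smooth Jacobians by Pareschi and Popa \cite{PP} and by Lombardi and Niu \cite{LN} to bound theta-regularity. The idea of combining an estimate by the geometric genus on each fiber with the codimension of the equigeneric strata comes from Arinkin \cite{Ar} and Ng\^o \cite{Ng}. The sources of the ideas in the counterexamples are given in chapter \ref{arbitrary}.

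\chapter{Preliminaries}\label{prelim}

\section{Brill-Noether theory}

For a curve $C$, let $\nu:\wt C\to C$ be the normalization of $C_{\rm red}$, and let $\tg(C)$ be the sum of the genera of the components of $\wt C$. We say that a pure one-dimensional sheaf $A$ on $C$ has \emph{rank one} if it has the same length as $\SO_C$ at every generic point. Its degree is $\chi(A)+p_a-1$.

A \emph{polarization} is a pair $(H,N)$ of line bundles with $H$ ample. The sheaf $A$ is \emph{semistable} if $A\otimes N$ is $H$-semistable in the sense of \cite{Si}. On a reduced curve this includes the usual polarizations by rational weights on the components. On an integral curve every rank one sheaf is stable.

The projective scheme $\oJ^d(C)$ parametrizes S-equivalence classes of semistable rank one sheaves of degree $d$. The closed subset $\oW^r_d(C)$ consists of the classes that contain a sheaf with $h^0\geq r+1$. We write
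$$
a=r+1,\qquad b=p_a-d+r,\qquad\text{so that}\quad \chi(A)=a-b,\quad \rho=p_a-ab .
$$
If $b\leq0$, then $\oW^r_d(C)=\oJ^d(C)$.

\section{Families of compactified Jacobians}\label{families}

In order to have a universal sheaf we use moduli stacks. Let $B$ be a smooth irreducible variety. By a \emph{family of compactified Jacobians} $\pi:\FM\to B$ we mean one of the following.
\begin{enumerate}
\item[(A)] $\SC\to B$ is a flat projective polarized family of reduced curves, and $\FM$ is the stack of semistable rank one sheaves of degree $d$ on its fibers. (Having rank one is an open and closed condition, since a flat family of pure sheaves is locally free on the smooth locus of the fibers.) If $B$ is a point, we also allow the reduction of this stack.
\item[(B)] $B=|C|$ is a complete linear system on a polarized surface $S$ with $h^1(\SO_S)=0$, and $\SC\to B$ is the universal curve. The stack $\FM$ parametrizes the semistable one-dimensional sheaves on $S$ with $c_1=[C]$ and $\chi=d+1-p_a$, and $\pi$ is given by the Fitting support. The pure sheaves with Fitting support $C_t$ are exactly the rank one sheaves on $C_t$.
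\end{enumerate}
We use three properties of these families.
\begin{enumerate}
\item[(F1)] By Simpson's construction \cite[theorem 1.21]{Si}, $\FM=[Q/G]$ with $G$ reductive, and there is a good quotient $M$ of $Q$, projective over $B$. As a topological space, $M_t=\oJ^d(C_t)$. The map $\FM\to M$ is closed, and its direct image functor is exact and preserves coherence. Hence, if $\pi$ is flat, $R\pi_*$ takes vector bundles to perfect complexes and commutes with base change.
\item[(F2)] There is a universal sheaf $\SA$ on $\SC\times_B\FM$, flat over $\FM$.
\item[(F3)] Let $T$ be a smooth variety, and let $\SL$ be a line bundle on $C_t\times T$ of degree zero on each component of $C_t$. Then $\SA\otimes\SL$ defines a morphism $T\times\FM_t\to\FM_t$. Indeed, the twist changes neither the Fitting support nor the Hilbert polynomials of subsheaves.
\end{enumerate}

\section{The Lascoux complex}

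\begin{lemma}\label{lascoux}
Let $E\to F$ be a map of vector bundles of ranks $\ell+a$ and $\ell+b$ on $\FM$, with $\ell\geq0$ and $a,b\geq1$. Let $\SW$ be the locus where its rank is at most $\ell$, and put $\Theta=(\det E)^{-1}\otimes\det F$. There is a complex of vector bundles
$$
K^\bullet:\quad K^{-ab}\to\cdots\to K^{-1}\to K^0=\SO_\FM ,
$$
exact outside $\SW$, with $\SH^0(K^\bullet)=\SO_\SW$. For $i>0$, the bundle $K^{-i}$ is a direct sum of direct summands of bundles
\begin{equation}\label{terms}
\Theta^{-s}\otimes E^{\otimes k}\otimes (E^\vee)^{\otimes l}\otimes F^{\otimes k'}\otimes (F^\vee)^{\otimes l'},
\qquad 1\leq s\leq a,\quad 0\leq k,l,k',l'\leq ab .
\end{equation}
\end{lemma}

\begin{proof}
Take the pullback of Lascoux's equivariant resolution of the generic determinantal variety (\cite{La}, \cite[section 6.1]{We}). Its term in degree $-i<0$ is the direct sum of the bundles $S_\lambda E\otimes S_\mu F^\vee$ with
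\begin{align*}
\lambda&=(s+\alpha_1,\dots,s+\alpha_s,\;s^\ell,\;\beta_1,\dots,\beta_{a-s}),\\
\mu&=(s+\beta'_1,\dots,s+\beta'_s,\;s^\ell,\;\alpha'_1,\dots,\alpha'_{b-s}),
\end{align*}
and $i=s^2+|\alpha|+|\beta|$. Here $1\leq s\leq\min(a,b)$, the partition $\alpha$ has at most $s$ rows and $b-s$ columns, $\beta$ has at most $a-s$ rows and $s$ columns, and a prime denotes the transpose. In particular $i\leq ab-(a-s)(b-s)\leq ab$.

Subtracting $s$ from all the entries of $\lambda$ and $\mu$ removes a factor $\Theta^{-s}$. What remains of $\lambda$ has positive entries with sum $k=|\alpha|$, and negative entries with sum $-l$, where $l=s(a-s)-|\beta|$. The corresponding irreducible representation is a summand of $E^{\otimes k}\otimes(E^\vee)^{\otimes l}$. The same argument applies to $\mu$.
\end{proof}

It will be essential that the bounds in \eqref{terms} do not depend on $\ell$.

\chapter{Connectivity for curves with planar singularities}\label{planar}

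This chapter contains the proof of theorem I.

\bigskip
\noindent\textbf{Outline of the proof of theorem I}
\medskip

We put $C$ in a versal family over a base $B$, and form the Lascoux complex $K^\bullet$ of the relative Brill-Noether locus. On the fiber over $t$, the action of the generalized Jacobian kills the cohomology of the negative powers of $\Theta$ in degrees below $\tg(C_t)$ (section \ref{onefiber}). The geometric genus drops by $j$ only in codimension $j$, so over the whole base the vanishing extends to all degrees below $p_a$. The same holds for all the bundles \eqref{terms} (section \ref{wholebase}). The complex has length $ab<p_a$, so its only global sections are the functions on $B$. A disconnected fiber would produce more sections.

\section{The main lemma}

The positive statements in all three theorems will follow from this lemma.

\begin{lemma}\label{main}
Let $\pi:\FM\to B$ be a family of compactified Jacobians, and let $\gamma$ be an integer. Assume that:
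\begin{enumerate}
\item[(i)] $\pi$ is flat, and its general fiber is nonempty, reduced and connected;
\item[(ii)] for every $j$, the closure $B_j$ of $\{t\in B:\tg(C_t)\leq j\}$ is empty or has codimension at least $\gamma-j$.
\end{enumerate}
Then, for every $t\in B$, the locus $\oW^r_d(C_t)$ is nonempty if $ab\leq\gamma$, and connected if $ab<\gamma$.
\end{lemma}

We keep these hypotheses until the lemma is proved in section \ref{proofmain}. The statement is local on $B$, so we assume that $B$ is affine. Two sections of a high power of $H$ with no common zero on a given fiber define, after shrinking $B$, a finite morphism $f:\SC\to\PP^1\times B$. The sheaf $\SV=f_*\SA$ on $\PP^1\times\FM$ is flat over $\FM$ and torsion-free on the fibers, so it is a vector bundle. We write $\SV_x$ for its restriction to $\{x\}\times\FM$, and $p:\PP^1\times\FM\to\FM$ for the projection.

For $m\gg0$ we have $R^1p_*\SV(m)=0$, and $Rp_*\SV$ is represented by the map of vector bundles
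\begin{equation}\label{EF}
E=p_*\SV(m\infty)\longrightarrow F=p_*\bigl(\SV(m\infty)/\SV\bigr).
\end{equation}
Its kernel at a point $A$ is $H^0(A)$. The line bundle $\Theta=(\det Rp_*\SV)^{-1}$ does not depend on $m$. The bundle $F$ has a filtration whose quotients are isomorphic to $\SV_\infty$.

\section{Vanishing on one fiber}\label{onefiber}

We need a form of base change for a morphism that is not proper.

\begin{lemma}\label{flatcomplex}
Let $P^\bullet$ be a complex of flat modules over a noetherian ring $R$. If $H^j(P^\bullet\otimes\kappa(\mathfrak p))=0$ for all primes $\mathfrak p$ and all $j<h$, then $H^j(P^\bullet)=0$ for $j<h$.
\end{lemma}

\begin{proof}
We show that $H^j(P^\bullet\otimes L)=0$ for $j<h$ and all finite modules $L$, by noetherian induction on the support. A prime filtration reduces us to $L=R/\mathfrak p$. The module $L'=\kappa(\mathfrak p)/L$ is a union of finite modules with smaller support. So the outer terms vanish in the exact sequence
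$H^{j-1}(P^\bullet\otimes L')\to H^j(P^\bullet\otimes L)\to H^j(P^\bullet\otimes\kappa(\mathfrak p))$.
\end{proof}

\begin{proposition}\label{fibervan}
Let $s\geq1$, let $x_1,\dots,x_u,y_1,\dots,y_v$ be points of $\PP^1$, and put
$$
U=\Theta^{-s}\otimes\SV_{x_1}\otimes\cdots\otimes\SV_{x_u}\otimes\SV_{y_1}^\vee\otimes\cdots\otimes\SV_{y_v}^\vee .
$$
Then $H^j(\FM_t,U)=0$ for all $t\in B$ and all $j<\tg(C_t)$.
\end{proposition}

\begin{proof}
Write $C=C_t$ and $\tg=\tg(C)$. Let $\wt C_i$ be the components of $\wt C$, and let $J=\prod\Pic^0(\wt C_i)$, an abelian variety of dimension $\tg$. Choose a finite subscheme $D\subset C$ that meets every component, contains the fibers of $f$ over the points $x_i$ and $y_i$, and is large enough for $H^0(\SO_C)\to H^0(\SO_D)$ to be injective.

Let $T$ be the identity component of the group scheme of line bundles on $C$ trivialized along $D$. It is a smooth commutative algebraic group, and there is a universal bundle $\SL$ on $C\times T$, trivial on $D\times T$. Pullback to $\wt C$ is a surjective homomorphism $\tau:T\to J$ with affine kernel $G_0$. For these facts see \cite[sections 8.1--8.3 and 9.2]{BLR}. By (F3) we get a morphism $\mu:T\times\FM_t\to\FM_t$.

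\smallskip
\emph{Step 1. If $\Lambda$ is ample on $J$, then $H^j(T,\tau^*\Lambda^{-1})=0$ for $j<\tg$.}

The map $\tau$ is affine, so this group is $H^j(J,\Lambda^{-1}\otimes\tau_*\SO_T)$. The sheaf $\tau_*\SO_T$ is the union of the vector bundles associated with the finite-dimensional subrepresentations of $\CC[G_0]$. Since $G_0$ is commutative, these bundles are successive extensions of line bundles associated with characters. Such a line bundle $\xi$ is $T$-equivariant, hence translation invariant, hence in $\Pic^0(J)$. So $\Lambda^{-1}\otimes\xi$ has no cohomology below degree $\tg$. The claim follows by taking extensions and a direct limit.

\smallskip
\emph{Step 2. For every point $A$ of $\FM_t$, the restriction of $\mu^*\Theta$ to $T\times\{A\}$ is $\tau^*\Lambda$ for some ample $\Lambda$.}

This restriction is $\theta(A)=(\det R\,{\rm pr}_{T*}(A\otimes\SL))^{-1}$. The formula makes sense for every coherent sheaf on $C$, and it is multiplicative in exact sequences. In the Grothendieck group of coherent sheaves, $[A]$ is the sum of $\sum n_i[\nu_*\SO_{\wt C_i}]$, with all $n_i>0$, and of an integral combination of classes of points.

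Choose a point of $\wt C_i$ over $D$. The pullback of $\SL$ to $\wt C_i\times T$ is then the pullback by $\tau$ of the Poincar\'e bundle normalized at that point. So $\nu_*\SO_{\wt C_i}$ contributes the pullback of a theta bundle on the $i$-th factor of $J$, and a point contributes the pullback of an element of $\Pic^0(J)$. This proves the claim.

\smallskip
\emph{Step 3.} The bundle $\SV_x$ is the direct image of the restriction of $\SA$ to $f^{-1}(x)$. Since $\SL$ is trivial on $D\times T$, the bundles $\mu^*\SV_{x_i}$ and $\mu^*\SV_{y_i}$ are pulled back from the factor $\FM_t$. Thus $\mu^*U$ restricts on $T\times\{A\}$ to a direct sum of copies of $\tau^*\Lambda^{-s}$, which has no cohomology below degree $\tg$.

Steps 1 and 2 remain valid over any algebraically closed extension of $\CC$, so this holds at every geometric point $A$. Apply lemma \ref{flatcomplex}, over an affine chart of $\FM_t$, to the \v Cech complex of $\mu^*U$ for an affine cover of $T$. It gives $R^j{\rm pr}_{\FM_t*}\,\mu^*U=0$ for $j<\tg$. Hence $H^j(T\times\FM_t,\mu^*U)=0$ for $j<\tg$. Finally, the identity of $T$ gives a section of $\mu$, so $H^j(\FM_t,U)$ injects into this group.
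\end{proof}

\section{Vanishing over the base}\label{wholebase}

\begin{proposition}\label{basevan}
For $m\gg0$, all the bundles \eqref{terms} formed from the map \eqref{EF} have $H^j(\FM,\cdot)=0$ for $j<\gamma$.
\end{proposition}

\begin{proof}
The exponents range over a finite set that does not depend on $m$, so we may fix them. By the filtration of $F$, it is enough to treat $U_0\otimes E^{\otimes k}\otimes(E^\vee)^{\otimes l}$, where
$$
U_0=\Theta^{-s}\otimes\SV_\infty^{\otimes k'}\otimes(\SV_\infty^\vee)^{\otimes l'} .
$$
Put $P_1=(\PP^1)^k$ and $P_2=(\PP^1)^l$. On $\FM\times P_1\times P_2$ we have the bundle $U_0\otimes(\SV^{\boxtimes k}\boxtimes(\SV^\vee)^{\boxtimes l})$, the external products being taken over $\FM$. Let $\SK$ be its derived direct image on $B\times P_1\times P_2$. This is a perfect complex, and it does not depend on $m$.

By base change and proposition \ref{fibervan}, the derived fiber of $\SK$ at a closed point over $t$ has cohomology only in degrees $\geq\tg(C_t)$. Near that point, $\SK$ is therefore represented by a complex of free modules in degrees $\geq\tg(C_t)$. It follows that the sheaf $\SH^{-j}(\SK^\vee)$ is supported over $B_j$.

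Let $q:B\times P_1\times P_2\to B\times P_1$ be the projection. Write $\SO_{P_i}(m)$ for the line bundle of degree $m$ on each factor, and put
$$
\SG=Rq_*\bigl(\SK^\vee\otimes\SO_{P_2}(m)\bigr).
$$
For $m\gg0$, Serre vanishing gives $\SH^{-j}(\SG)=q_*(\SH^{-j}(\SK^\vee)\otimes\SO_{P_2}(m))$. This sheaf is again supported over $B_j$, hence in codimension at least $\gamma-j$ by (ii). As $B\times P_1$ is smooth,
$$
\mathcal Ext^i(\SH^{-j}(\SG),\SO)=0\qquad\text{for }i+j<\gamma .
$$
These sheaves are the terms of a spectral sequence converging to $\SH^{i+j}(\SG^\vee)$. So $\SG^\vee$ has cohomology sheaves only in degrees $\geq\gamma$.

Now $E=Rp_*\SV(m)$ and $E^\vee=Rp_*\SV^\vee(-m-2)[1]$. The K\"unneth formula and duality for $q$ give
\begin{align*}
R\Gamma\bigl(\FM,U_0\otimes E^{\otimes k}\otimes(E^\vee)^{\otimes l}\bigr)
&=R\Gamma\bigl(B\times P_1\times P_2,\ \SK\otimes\SO_{P_1}(m)\otimes\SO_{P_2}(-m-2)\bigr)[l]\\
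&=R\Gamma\bigl(B\times P_1,\ \SG^\vee\otimes\SO_{P_1}(m)\bigr).
\end{align*}
The last complex has no cohomology below degree $\gamma$.
\end{proof}

\section{Proof of the main lemma}\label{proofmain}

By (F1) and (i), $\pi_*\SO_\FM$ is a finite torsion-free $\SO_B$-algebra of generic rank one. Since $B$ is normal, $\pi_*\SO_\FM=\SO_B$. So the fibers of $M\to B$ are nonempty and connected, which settles the case $b\leq0$.

Assume $b\geq1$. Take $m\gg0$ and apply lemma \ref{lascoux} to the map \eqref{EF}. Then $\SW$ is the locus $h^0\geq a$. Its image $W\subset M$ is closed, hence projective over $B$, and $W_t=\oW^r_d(C_t)$.

The quotient complex $K^\bullet/K^0$ has its terms in degrees $-ab,\dots,-1$. By proposition \ref{basevan}, $\HH^n(\FM,K^\bullet/K^0)=0$ for $n<\gamma-ab$. Fix $t\in B$, let $R$ be the completed local ring at $t$, and denote base change to $R$ by a subscript. By flat base change, the map
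\begin{equation}\label{unit}
R=H^0(\FM_R,\SO)\longrightarrow\HH^0(\FM_R,K^\bullet)
\end{equation}
is injective if $ab\leq\gamma$, and bijective if $ab<\gamma$.

If $W_t$ is empty, then $W_R$ is empty by properness. So $K^\bullet$ is exact on $\FM_R$, and \eqref{unit} is not injective. This proves nonemptiness.

Suppose that $W_t$ is disconnected. Since $R$ is complete, Stein factorization shows that $W_R$ is disconnected. Thus $\SW_R$ is a disjoint union of two nonempty closed sets $\SW_1$ and $\SW_2$. Put $\mathfrak U_1=\FM_R\setminus\SW_2$ and $\mathfrak U_2=\FM_R\setminus\SW_1$. The complex $K^\bullet$ is exact on $\mathfrak U_1\cap\mathfrak U_2$, so the Mayer--Vietoris sequence gives
$$
\HH^0(\FM_R,K^\bullet)=\HH^0(\mathfrak U_1,K^\bullet)\oplus\HH^0(\mathfrak U_2,K^\bullet).
$$
In each summand the image of $1\in R$ is nonzero, because it maps to the unit section of $\SH^0(K^\bullet)=\SO_{\SW_R}$ over $\mathfrak U_i$. A local ring is indecomposable as a module over itself, so \eqref{unit} is not bijective. This proves lemma \ref{main}.\qed

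\section{Proof of theorem I}

Let $\SC\to B$ be an algebraic versal deformation of $C$. We use the following standard facts about reduced curves with planar singularities. The base is smooth, and the general fiber is smooth and connected. After shrinking $B$, the family is versal at every point, and $B$ is smooth over the product of the deformation spaces of the singular points of any fiber. In the deformation space of a planar singularity, the $\delta$-constant stratum has codimension $\delta$ \cite[theorem 4.15]{DH}.

It follows that the curves with total $\delta$-invariant at least $n$ occur in codimension at least $n$. A curve with $c$ components has $p_a-\tg=\delta-c+1\leq\delta$. Hence condition (ii) of lemma \ref{main} holds with $\gamma=p_a$.

The bundles $H$ and $N$ are given by divisors supported at smooth points, so they extend to $\SC$ after an \'etale base change. We obtain a family $\pi:\FM\to B$ of type (A). Its general fiber is the Picard stack in degree $d$ of a smooth connected curve.

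It remains to check that $\pi$ is flat, which follows as in \cite{AIK}. The curves are Gorenstein and the sheaves form a bounded family. So for $n\gg0$ every $A$ in $\FM$ satisfies $\Ext^i(A,H^n)=0$ for $i>0$, and admits an injection into $H^n$. The spaces $\Hom(A,H^n)$ form a vector bundle over $\FM$. Its open subset of injective maps is smooth and surjective over $\FM$, and it is an open subscheme of $\Hilb^e(\SC/B)$ for the appropriate length $e$.

Near a finite subscheme, $\SC$ is analytically a hypersurface in $\Sigma\times B$, with $\Sigma$ a smooth surface. So $\Hilb^e(\SC/B)$ is locally cut out by $e$ equations in $\Hilb^e(\Sigma)\times B$, which is smooth of relative dimension $2e$ over $B$. Its fibers have dimension $e$ (\cite{AIK}). Therefore it is flat over $B$, and so is $\FM$. Lemma \ref{main} now gives the theorem.\qed

\chapter{Nonreduced curves on $K3$ and rational surfaces}

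We prove theorem II by applying lemma \ref{main}, with $\gamma=p_a$, to the family of type (B) over $B=|C|$.

Put $\kappa=-K_S\cdot C$. If $S$ is rational then $\kappa>0$. Otherwise we would have $C^2=2p_a-2>0$, $K_S\cdot C=0$ and $K_S^2\geq0$, and the Hodge index theorem would make $K_S$ numerically trivial. For an integral member $C'$ we have $\dim B=h^0(\omega_{C'}\otimes\omega_S^{-1})$. Hence
\begin{equation}\label{dimB}
\dim B=\begin{cases}p_a&\text{if $S$ is a $K3$ surface,}\\ p_a-1+\kappa&\text{if $S$ is rational.}\end{cases}
\end{equation}
In both cases $\dim B+p_a-1=C^2+h^2(\SO_S)$.

\section{Flatness}

We need the following dimension estimate \cite[theorem 4.1]{Yu}.

\begin{theorem}[Yuan]
Let $\Gamma$ be an integral curve on a smooth projective surface $S$, with $K_S\cdot\Gamma\leq0$. The stack of pure sheaves with Fitting support $n\Gamma$ and fixed Euler characteristic has dimension at most $p_a(n\Gamma)-1$.
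\end{theorem}

\begin{proposition}\label{flat}
The morphism $\pi:\FM\to B$ is flat.
\end{proposition}

\begin{proof}
A pure sheaf with Fitting support $\sum n_i\Gamma_i$ has a filtration by supports, whose quotients are pure with Fitting supports $n_i\Gamma_i$. Suppose that pure sheaves $A$ and $A'$ have Fitting supports $D$ and $D'$ with no common component. Then $\Hom(A,A')=\Ext^2(A,A')=0$, so $\dim\Ext^1(A,A')=D\cdot D'$. We also have
$$
p_a(D+D')-1=(p_a(D)-1)+(p_a(D')-1)+D\cdot D' .
$$
Together with Yuan's theorem, this shows that every fiber of $\pi$ has dimension at most $p_a-1$. Hence $\dim\FM\leq C^2+h^2(\SO_S)$.

The obstructions to deforming $A$ lie in the kernel of the trace $\Ext^2(A,A)\to H^2(\SO_S)$ (see \cite[section 4.5]{HL}). The trace is surjective: on a rational surface its target is zero, and on a $K3$ surface it is dual to $\CC\to\Hom(A,A)$. So a versal deformation of $A$ is cut out in $\Ext^1(A,A)$ by $\dim\Ext^2(A,A)-h^2(\SO_S)$ equations. The resulting expected dimension of $\FM$ is
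$$
-\chi(A,A)+h^2(\SO_S)=C^2+h^2(\SO_S).
$$
Therefore $\FM$ is a local complete intersection of exactly this dimension. It is Cohen--Macaulay, $B$ is smooth, and the fibers have dimension $\dim\FM-\dim B$. So $\pi$ is flat.
\end{proof}

\section{Proof of theorem II}

The general member of $|C|$ is integral, and its compactified Jacobian is integral by \cite{AIK}. With proposition \ref{flat}, this gives condition (i) of lemma \ref{main}.

Condition (ii) follows from the classical bound for equigeneric families, which we recall. Let $V$ be an irreducible locally closed subset of a linear system, consisting of integral curves $\Gamma$ of geometric genus $h$. After shrinking $V$, it is smooth and the curves have a simultaneous normalization. A tangent vector to $V$ gives a section of the normal sheaf of $\nu:\wt\Gamma\to S$, and hence a section of $\omega_{\wt\Gamma}\otimes\nu^*\omega_S^{-1}$. Over the smooth locus of $\Gamma$ this is the corresponding section of $\SO_\Gamma(\Gamma)$, so it determines the vector. Consequently $\dim V\leq h$ if $K_S\cdot\Gamma=0$, and $\dim V\leq h-1-K_S\cdot\Gamma$ if $K_S\cdot\Gamma<0$.

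Consider the members $\sum n_i\Gamma_i$ of $|C|$ with given multiplicities $n_i$, classes $[\Gamma_i]$ and geometric genera $h_i$. There are finitely many choices for these data. Put $\kappa_i=-K_S\cdot\Gamma_i\geq0$. These members have $\tg=\sum h_i$, and they form a set of dimension at most
$$
\tg+\sum_{\kappa_i>0}(\kappa_i-1).
$$
This number is $\tg$ on a $K3$ surface. On a rational surface it is at most $\tg+\kappa-1$, since $\kappa=\sum n_i\kappa_i>0$. By \eqref{dimB} the codimension is at least $p_a-\tg$ in both cases. So lemma \ref{main} applies.\qed

\chapter{Curves with arbitrary singularities}\label{arbitrary}

We now prove theorem III. In both counterexamples the Brill-Noether locus has an isolated point, although its expected dimension is positive.

\section{A general bound (proof of theorem III(a))}

Any two rank one sheaves of degree $d$ on an integral curve have the form $I_Z\otimes H^n$ and $I_{Z'}\otimes H^n$ for $n\gg0$, with $Z$ and $Z'$ of the same length $e$. The scheme $\Hilb^e(C)$ is connected \cite[proposition 2.3]{Fo}, so $\oJ^d(C)$ is connected. Apply lemma \ref{main} with $B$ a point, $\FM$ the reduced moduli stack, and $\gamma=\tg$.\qed

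\section{Monomial curves (proof of theorem III(b))}

We use a monomial module with two generators over a symmetric semigroup ring. A module of this kind also gives Pham's counterexample \cite{Ph} to the Huneke--Wiegand conjecture. The property that we need is a different one, and we check it directly. Intervals below are intervals of integers.

Given $n\geq1$, put $q=n+11$ and $k=5q$. Define two subsets of $[1,k]$, each with $q+3$ elements:
$$
P=[1,q]\cup\{2q,3q,4q\},\qquad P'=k+1-P .
$$
The set $P+P$ contains $[2,k]$ and does not contain $k+1$. Therefore
\begin{equation}\label{diff}
P\cap P'=\emptyset,\qquad P'-P\supset[1,k-1].
\end{equation}
Let $\Gamma$ be the set of nonnegative integers outside the following set of gaps:
$$
[1,2k]\ \cup\ (2k+P')\ \cup\ \bigl(3k+([1,k]\setminus P)\bigr)\ \cup\ \{6k+1\}.
$$
There are $3k+1$ gaps, and for every integer $i$ exactly one of $i$ and $6k+1-i$ lies in $\Gamma$. A sum of two positive elements of $\Gamma$ is at least $4k+2$, and by this symmetry it is not $6k+1$. So $\Gamma$ is a symmetric semigroup. Hence
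$$
C=\Spec\CC[t^i:i\in\Gamma]\ \cup\ \Spec\CC[t^{-1}]
$$
is an integral Gorenstein curve with $p_a=3k+1=15q+1$.

Let $A=\SO_C+t^k\SO_C\subset\CC(t)$. On the first chart it is spanned by the monomials with exponents in $\Gamma'=\Gamma\cup(\Gamma+k)$. The elements of $\Gamma'\setminus\Gamma$ are $k$, $6k+1$, and the numbers $3k+i$ with $i\in[1,k]\setminus(P\cup P')$. The length of $A/\SO_C$ at $t=\infty$ is $k$. So the degree of $A$ is
$$
d=k+2+\bigl(k-2(q+3)\bigr)=8q-4,
\qquad\text{and}\qquad
\rho(1,d)=2d-2-p_a=n .
$$
The only elements of $\Gamma'$ up to $2k+1$ are $0$, $k$ and $2k+1$. In particular $H^0(A)=\langle1,t^k\rangle$.

\begin{lemma}
$A$ is an isolated point of $\oW^1_d(C)$.
\end{lemma}

\begin{proof}
The kernel of the evaluation map $\SO_C^2\to A$ is isomorphic to $I=\SO_C\cap t^{-k}\SO_C$. The space $\Hom(I,A)$ is graded, so it is spanned by monomials $t^j$, and the condition at infinity is $j\leq2k$. On the first chart $I$ contains $t^{2k+i}$ for all $i\in P$. So we must have
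$$
j+2k+P\subset\Gamma' .
$$
For $i'\in P'$, the numbers $k+i'$, $2k+i'$ and $3k+i'$ are gaps, so $2k+i'$ and $3k+i'$ are not in $\Gamma'$. Thus neither $j$ nor $j-k$ lies in $P'-P$. By \eqref{diff} this excludes $j\in[1,k-1]\cup[k+1,2k-1]$. If $j<0$, then $j+2k+1$ and $j+2k+2$ would be consecutive elements of $\Gamma'$ not exceeding $2k+1$, which is impossible. Hence $j\in\{0,k,2k\}$.

So the Quot scheme of $\SO_C^2$ has a tangent space of dimension at most $3$ at this quotient. The orbit of the quotient under $PGL_2$ has dimension $3$, because $A$ is simple and the two sections are independent. The orbit is therefore open.

On a neighborhood of $A$ in the reduced scheme $\oW^1_d(C)$, all sheaves have $h^0=2$. After shrinking it, a basis of $H^0(A)$ extends to sections that generate the universal sheaf. This defines a morphism to the Quot scheme, which near $A$ takes values in the open orbit. So all nearby sheaves are isomorphic to $A$.
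\end{proof}

It remains to find a second point. The gaps form ten maximal intervals, so $A_1=\SO_C+t\SO_C$ has degree $11$. The sheaf $A_1((d-11)\infty)$ has degree $d$, and it has two independent sections that vanish at $\infty$. It belongs to $\oW^1_d(C)$ and is not isomorphic to $A$. Hence $\oW^1_d(C)$ is disconnected.\qed

\section{A complete intersection singularity (proof of theorem III(c))}

We first find a compactified Jacobian with a component of dimension less than $p_a$. Then we attach rational normal curves, as Sernesi \cite{Se} does for smooth curves, until the Brill-Noether condition cuts this component down to points. The starting point is the case $n_1=n_2=6$ of \cite[theorem 1.3]{SS}.

\begin{theorem}[Satriano--Staal]
The ideal $I=(x,y)^6+(z,w)^6+(xz-yw)$ of $\CC[x,y,z,w]$ defines a subscheme $Z$ of length $216$. The scheme $\Hilb^{216}(\mathbb A^4)$ is smooth of dimension $429$ at $Z$.
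\end{theorem}

Let $o$ be the origin of $\mathbb A^4\subset\PP^4$. Let $C_0$ be the intersection of the cone $xz=yw$ with two general hypersurfaces of degree $12$ that have multiplicity $11$ at $o$. These hypersurfaces form a very ample system on the blowup of $o$. By Bertini's theorem $C_0$ is integral and smooth outside $o$, and by adjunction $\wt C_0$ is not rational. Since $(x,y,z,w)^{11}\subset I$, we have $Z\subset C_0$. Put $g_0=p_a(C_0)$.

\begin{lemma}
For every $d_0$, the scheme $\oJ^{d_0}(C_0)$ has an irreducible component $X$ of dimension $n<g_0$.
\end{lemma}

\begin{proof}
Consider the map $\Hom(I,\SO_Z)\to\SO_Z$ given by evaluation at $xz-yw$. Its image is an ideal, and it contains $x,y,z,w$, as we see by evaluating the four partial derivatives. So its kernel has dimension at most $429-215=214$. The kernel contains the tangent space of $\Hilb^{216}(C_0)$ at $Z$.

Add distinct smooth points to $Z$, to get a subscheme of length $e\geq2g_0-1$. At this subscheme $\Hilb^e(C_0)$ has dimension at most $e-2$. Since $C_0$ is Gorenstein, the Abel map $\Hilb^e(C_0)\to\oJ^{-e}(C_0)$ is a $\PP^{e-g_0}$-bundle \cite{AK}. So $\oJ^{-e}(C_0)$ has dimension at most $g_0-2$ at some point. Tensoring with a line bundle gives the other degrees.
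\end{proof}

Take $d_0\gg0$ and put $r=d_0-g_0$. Every $A\in\oJ^{d_0}(C_0)$ is then globally generated, with $h^0(A)=r+1$ and $h^1(A)=0$. Its sections give a base point free linear series $|A|$ on $\wt C_0$, with line bundle $\wt A=\nu^*A/\text{torsion}$. This series defines a map $\phi_A:\wt C_0\to\PP^r$, birational onto its image. It determines $A$, which is the subsheaf of $\nu_*\wt A$ generated by the sections.

Let $X^0\subset X$ be a dense open set that meets no other component and on which $\deg\wt A$ is constant. Fix $A\in X^0$. For a tuple $\bp$ of $r+1$ distinct smooth points of $C_0$, put
$$
X_\bp=\{A'\in X^0: H^0(A'(-\bp))\neq0\}.
$$

\begin{lemma}\label{cut}
There are disjoint tuples $\bp_1,\dots,\bp_n$ such that each $\phi_A(\bp_i)$ is in linearly general position in a hyperplane, and $X_{\bp_1}\cap\dots\cap X_{\bp_n}$ is a finite set containing $A$.
\end{lemma}

\begin{proof}
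The series $|A|$ has degree at least $r+1$, because $\wt C_0$ is not rational. Let $\Pi$ be the variety of tuples of $r+1$ distinct points on a general member of $|A|$. By the uniform position theorem \cite[III.1]{ACGH}, $\Pi$ is irreducible, and any $r$ points of a tuple span the corresponding hyperplane. We have $A\in X_\bp$ for all $\bp\in\Pi$.

Suppose that $A'\in X_\bp$ for all $\bp\in\Pi$. Through $r$ general points there is a unique member $D$ of $|A|$ and a unique member $D'$ of $|A'|$. By the assumption, every other point of $D$ lies on $D'$. As $D$ is reduced and the degrees agree, $D=D'$. Hence $|A|=|A'|$ and $A'=A$.

So a given point $A'\neq A$ lies outside $X_\bp$ for general $\bp\in\Pi$. Choosing general tuples one after another, we lower the dimension of the intersection at each step until it is finite.
\end{proof}

Through $\phi_A(\bp_i)$ there is a rational normal curve $R_i$ of degree $r-1$ in the hyperplane. Let $Y$ be the abstract curve obtained by attaching each $R_i$ to $C_0$ with nodes at the points of $\bp_i$. The sheaves $A$ and $\SO_{\PP^r}(1)|_{R_i}$ glue to a simple rank one sheaf $A_Y$, to which every section of $A$ extends uniquely. We have
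$$
p_a(Y)=g_0+nr,\qquad h^0(A_Y)=r+1,\qquad h^1(A_Y)=n .
$$
For $d=\deg A_Y$ this gives $\rho(r,d)=g_0-n>0$.

The sheaves on $Y$ near $A_Y$ are obtained by gluing some $A'\in X^0$ to line bundles of degree $r-1$ on the $R_i$. There are $r$ gluing parameters for each $i$, so these sheaves form a space of dimension $n(r+1)$.

\begin{lemma}\label{isol}
In this space, $A_Y$ is an isolated point of the locus $h^0\geq r+1$.
\end{lemma}

\begin{proof}
A section of such a sheaf is determined by its restriction to $C_0$. So if $h^0\geq r+1$, all sections of $A'$ extend. A line bundle of degree $r-1$ on $R_i$ has only $r$ independent sections, so $A'\in X_{\bp_i}$ for all $i$. Near $A$ this forces $A'=A$, by lemma \ref{cut}.

The gluing along $\bp_i$ is then a diagonal isomorphism of $(r+1)$-dimensional spaces. It takes the hyperplane of values of sections on $C_0$ to the hyperplane of values of sections on $R_i$. By general position, the equations of both hyperplanes have all coefficients nonzero. So the gluing is unique up to a scalar, and the sheaf is $A_Y$.
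\end{proof}

Now we remove the nodes. Smooth the nodal curve $\wt C_0\cup\bigcup R_i$ over a smooth pointed curve $(\Delta,0)$, carrying along the points over $o$ and local parameters at them. In each fiber, glue these points as they are glued in $C_0$. We get a flat projective family with $Y_0=Y$, formally trivial at $o$. Its general fiber $Y_t$ is integral, and its only singular point is analytically isomorphic to $(C_0,o)$.

Let $\mathcal J\to\Delta$ be the algebraic space of simple sheaves on the fibers \cite{AK}. The sheaf $A_Y$ is invertible outside $o$, and the obstructions to gluing its local deformations lie in $H^2(Y,\mathcal End\,A_Y)=0$. So at $A_Y$ the space $\mathcal J$ is formally smooth over the product of $\Delta$ and a versal deformation space of the module $A_o$. In particular it is flat over $\Delta$ there, and it has dimension $n(r+1)+1$.

Near $A_Y$, the locus $h^0\geq r+1$ in $\mathcal J$ is defined by the vanishing of an $n\times(r+1)$ matrix, so it has dimension at least one. By lemma \ref{isol} it is quasi-finite over $\Delta$ near $A_Y$, and hence it dominates $\Delta$. Therefore, for general $t$, the locus $\oW^r_d(Y_t)$ has an isolated point.

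On the other hand, $C=Y_t$ is a reduced local complete intersection curve, so it has a smoothing. The relative Brill-Noether locus of the smoothing is proper, and its general fiber has dimension at least $\rho(r,d)$. By semicontinuity, $\dim\oW^r_d(C)\geq\rho(r,d)>0$. A space of positive dimension with an isolated point is disconnected. This finishes the proof of theorem III.\qed

\end{document}
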